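\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\dlog}{\operatorname{dlog}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Torus charts in birational complexity zero]
{Torus charts on log Calabi--Yau pairs of birational complexity zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enwright, Figueroa, and Moraga proved that if $(X,B)$ is a log Calabi--Yau
pair of index one and birational complexity zero, then affine open subsets of
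algebraic tori cover $X\setminus B$ outside codimension two.
Firstly, we deduce this theorem from one identity between logarithmic forms,
with no blow-ups and no minimal model program.
Secondly, we show that two open sets always suffice.
Thirdly, we reprove their boundedness theorem for surfaces without the
classification of Gorenstein del Pezzo surfaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Toric pairs are the basic examples of log Calabi--Yau pairs. They are detected
by the \emph{complexity}
\[
c(X,B):=\dim X+\dim {\rm Cl}_\qq(X)-|B|,
\]
in which $|B|$ adds up the coefficients of $B$~\cite{BMSZ18}.
Following Mauri and Moraga~\cite{MM24}, the smallest complexity of a crepant
model of $(X,B)$ is called its \emph{birational complexity}.
For a pair of index one, this invariant vanishes exactly when there is a
crepant birational map $(\pp^n,\Sigma^n)\dashrightarrow (X,B)$, where
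$\Sigma^n$ is the toric boundary of $\pp^n$.
The geometry of these pairs was studied by Enwright, Figueroa, and
Moraga~\cite{EFM24}. In this article, we give a short proof of their structure
theorem.

\subsection{Birational complexity zero}
In this subsection, we state the main theorem and compare its proofs.
A collection of open sets \emph{divisorially covers} a variety if its union
has a complement of codimension at least two.

\begin{theorem}[{\cite[Theorem 1.2]{EFM24}}]\label{thm:main}
Let $(X,B)$ be an $n$-dimensional log Calabi--Yau pair of index one and
birational complexity zero. Then finitely many affine open subsets $U_i$ of
$X\setminus B$, each isomorphic to an open subset of $\gm^n$, divisorially
cover $X\setminus B$. Moreover, these isomorphisms are restrictions of crepant
birational maps $\phi_i\colon(\pp^n,\Sigma^n)\dashrightarrow(X,B)$.
\end{theorem}

The hypothesis provides one chart. The problem is to find a chart through each
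divisor $E$ that the first one misses. In~\cite{EFM24}, the center of $E$ is put
in good position by toric blow-ups and a theorem of Tevelev. Then $E$ is
extracted by a log resolution and a minimal model program. After a dlt
modification, a second minimal model program contracts another divisor, and the
outcome is recognized as toric by its complexity.

The closest earlier argument is due to Corti~\cite[Theorem 23]{Cor23}, who
treats $\qq$-factorial dlt pairs containing a torus up to codimension two.
He builds on work of Gross, Hacking, and Keel~\cite{GHK15}, and he notes that
the material was also known to Keel. The idea that a single \emph{mutation}
\[
(x_1,\dots,x_n)\longmapsto
\bigl(x_1,\dots,x_{n-1},\,x_n/f(x_1,\dots,x_{n-1})^m\bigr)
\]
reaches $E$ appears there, and we use the same mutation. To find it, Corti
classifies the valuations of discrepancy zero by an induction on toric
blow-ups. To see that it works, he factors it into a blow-up and a blow-down
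with possibly non-reduced centers~\cite[Lemmas 26 and 29]{Cor23}.

Our proof needs neither step. It takes place at the generic point of $E$ on $X$
and never identifies the valuation $\ord_E$. We take for $f$ a relation of least
degree among $x_1,\dots,x_{n-1}$ on $E$. Since a logarithmic form has at most
simple poles, $f$ vanishes to order one along $E$. The mutated coordinates are
then units along $E$, and this alone makes them a chart.
The whole proof consists of Lemma~\ref{lem:chart} and
Subsection~\ref{subsec:main}. The toric criterion of~\cite{BMSZ18} enters only to
turn the numerical hypothesis into the first chart, which is also the
starting point of~\cite{EFM24}.

\subsection{The choice of charts}
In this subsection, we record two refinements that can be read off from the
formula for the mutation. An \emph{almost torus} is the complement in $\gm^n$
of a closed set of codimension at least two. The pair $(X,B)$ is \emph{of
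cluster type} if some crepant birational map
$(\pp^n,\Sigma^n)\dashrightarrow(X,B)$ contracts no divisor of $\gm^n$.

\begin{theorem}\label{thm:refine}
In the setting of Theorem~\ref{thm:main}, the following hold:
\begin{enumerate}
\item the cover can be chosen to have at most two members; and
\item if $(X,B)$ is of cluster type, then finitely many almost tori divisorially
cover $X\setminus B$.
\end{enumerate}
\end{theorem}

The first statement appears to be new. The second is due
to~\cite[Theorem 23]{Cor23} and~\cite[Theorem 1.3.(3)]{EFM24}. The two cannot be
combined, as arbitrarily many almost tori may be
required~\cite[Section 6]{EFM24}.

\subsection{The torus exceptional degree}
In this subsection, we turn to surfaces. Given a crepant birational map
$\phi\colon(\pp^2,\Sigma^2)\dashrightarrow(X,B)$, add up the degrees of the
irreducible curves that $\phi$ contracts and that are not contained in
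$\Sigma^2$. The minimum of this number over all $\phi$ is the \emph{torus
exceptional degree} $\mathcal{T}(X,B)$.

\begin{theorem}[{\cite[Theorems 1.4 and 1.8]{EFM24}}]\label{thm:surf}
Every log Calabi--Yau surface $(X,B)$ of index one and birational complexity
zero satisfies $\mathcal{T}(X,B)\leq 9$. In particular, $X$ contains the
complement of a plane curve of degree at most $12$ as an open set, so these
surfaces are affinely bounded.
\end{theorem}

The proof in~\cite{EFM24} reduces to Mori fiber spaces and then goes through
the list of Gorenstein del Pezzo surfaces of rank one. We keep this reduction, as
well as their count of multiple fibers on conic bundles. We replace the list by
the Hodge index theorem and a standard Euler number count for genus one
fibrations. Finding a torus from a positive boundary component is a known
device; see, e.g.,~\cite[Lemma 3.1]{MZ26}.
This part is independent of the proof of Theorem~\ref{thm:main}.

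\section{Preliminaries}

In this section, we express the hypotheses in terms of volume forms. The ground
field $\kk$ is algebraically closed of characteristic zero. We
follow~\cite{KM98} for singularities of pairs, and we write $\dlog g=dg/g$.

\subsection{Log Calabi--Yau pairs}
A \emph{log Calabi--Yau pair} is a projective log canonical pair $(X,B)$ with
$B\geq 0$ and $K_X+B\equiv 0$. It has \emph{index one} if $K_X+B\sim 0$.
In that case, we fix a rational top form $\omega$ with $\ddiv_X(\omega)=-B$.
It is unique up to a scalar.

A birational map between two pairs is \emph{crepant} if they have the same log
pull-back to a common resolution. The log pull-back of $(X,B)$ to a resolution
$Z$ has boundary $-\ddiv_Z(\omega)$. Hence a birational map
$(Y,B_Y)\dashrightarrow(X,B)$ is crepant if and only if
\begin{equation}\label{eq:crepant}
B_Y=-\ddiv_Y(\omega).
\end{equation}

\subsection{Logarithmic coordinates}
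From now on, $(X,B)$ is as in Theorem~\ref{thm:main}.

\begin{definition}
A tuple $x=(x_1,\dots,x_n)$ of rational functions is a system of
\emph{logarithmic coordinates} if $\kk(X)=\kk(x_1,\dots,x_n)$ and
\[
\Omega_x:=\dlog x_1\wedge\dots\wedge\dlog x_n\in\kk^*\omega .
\]
We denote by $U(x)$ the open set of smooth points of $X\setminus B$ at which
all the $x_i$ are regular and invertible.
\end{definition}

By~\eqref{eq:crepant}, giving logarithmic coordinates is the same as giving a
crepant birational map $(\pp^n,\Sigma^n)\dashrightarrow(X,B)$.
Such coordinates exist~\cite[Theorem 1.6]{MM24}. Indeed, there is a crepant
model $(Y,B_Y)$ of complexity zero, and $B_Y$ is reduced by~\eqref{eq:crepant}
and log canonicity. By~\cite[Theorem 1.2]{BMSZ18}, a log Calabi--Yau pair of
complexity zero with reduced boundary is a toric variety with its toric
boundary. We may take for $x$ a basis of its characters.

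The following operations visibly take logarithmic coordinates to logarithmic
coordinates:
\begin{itemize}
\item a monomial change by a matrix in ${\rm GL}_n(\zz)$, which leaves $U(x)$
unchanged; and
\item multiplying one coordinate by a nonzero rational function of the others.
\end{itemize}

\begin{lemma}\label{lem:chart}
Logarithmic coordinates define an open embedding $x\colon U(x)\to\gm^n$.
A prime divisor $E\not\subset B$ meets $U(x)$ if and only if $\ord_E x_i=0$ for
every $i$.
\end{lemma}

\begin{proof}
The form $\Omega_x$ has no zeros on $U(x)$, so the morphism $x$ is \'etale.
It is also birational, so it is an open embedding by Zariski's main theorem.
The second claim holds because the normal variety $X$ is smooth at the generic
point of $E$.
\end{proof}

\section{Birational complexity zero}

In this section, we prove Theorem~\ref{thm:main} and then its refinements.

\subsection{The covering theorem}\label{subsec:main}
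The following lemma produces a chart through a given divisor.

\begin{lemma}\label{lem:mutation}
Let $E\not\subset B$ be a prime divisor on $X$. Let $x$ be logarithmic
coordinates with $\ord_E x_i=0$ for $i<n$ and $\ord_E x_n=m>0$. Then some nonzero
polynomial in $\kk[x_1,\dots,x_{n-1}]$ vanishes on $E$. If $f$ is such a
polynomial of least degree, then $\ord_E f=1$. Consequently, $E$ meets $U(y)$
for the logarithmic coordinates
\begin{equation}\label{eq:mutation}
y=(x_1,\dots,x_{n-1},\,x_n/f^m).
\end{equation}
\end{lemma}

\begin{proof}
We work at the generic point of $E$, with a local equation $t$. If $g=ut^a$ with
$u$ a unit, then $\dlog g=\dlog u+a\dlog t$. As $\dlog t\wedge\dlog t=0$, a
wedge product of forms $\dlog g$ has at most a simple pole along $E$.

The form $\eta=\dlog x_1\wedge\dots\wedge\dlog x_{n-1}$ is regular, and so is
$\Omega_x-m\,\eta\wedge\dlog t$. Since $\Omega_x$ has no pole along $E$, its
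residue $\pm m\,\eta|_E$ is zero. In characteristic zero, this means that
$x_1|_E,\dots,x_{n-1}|_E$ are algebraically dependent.

Let $f$ be a nonzero relation of least degree. Some partial derivative of $f$ is
a nonzero polynomial, say $\partial f/\partial x_1$. It has smaller degree, so it
is a unit along $E$. The chain rule gives
\[
\frac{x_1\,\partial f/\partial x_1}{f}\;\Omega_x
=\dlog f\wedge\dlog x_2\wedge\dots\wedge\dlog x_n .
\]
Since $\ord_E\Omega_x=0$, the left side has a pole of order exactly
$\ord_E f\geq 1$. The right side has at most a simple pole.
Thus $\ord_E f=1$, and every entry of $y$ has order zero along $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose logarithmic coordinates $x$ and a nonempty affine open set
$U_0\subset U(x)$. Only finitely many prime divisors $E$ of $X\setminus B$ miss
$U_0$. Fix one of them. By the Euclidean algorithm, after a monomial change we
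have
\[
(\ord_E x_1,\dots,\ord_E x_n)=(0,\dots,0,m)\quad\text{with } m\geq 0.
\]
Set $y=x$ if $m=0$, and define $y$ by~\eqref{eq:mutation} otherwise.
In both cases $E$ meets $U(y)$. Let $U_E\subset U(y)$ be an affine neighborhood
of the generic point of $E$. Then $U_0$ and the sets $U_E$ divisorially cover
$X\setminus B$. By Lemma~\ref{lem:chart}, each of them is embedded in $\gm^n$
by logarithmic coordinates, that is, by a crepant birational map.
\end{proof}

\subsection{The choice of charts}
In this subsection, we control the divisors that a mutation loses. Note that the
polynomial $f$ of Lemma~\ref{lem:mutation} is irreducible, by the minimality of
its degree.

\begin{proof}[Proof of Theorem~\ref{thm:refine}]
For (1), we show that any prime divisors $E_1,\dots,E_r$ of $X\setminus B$ meet
a common set $U(y)$. This suffices: apply it to the divisors that miss $U_0$,
and recall that finitely many points of a quasi-projective variety have a
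common affine neighborhood.

By induction, we may assume that $E_1,\dots,E_{r-1}$ meet $U(x)$ and that $E_r$
does not. After a monomial change, Lemma~\ref{lem:mutation} applies to $E_r$.
We may assume that the resulting $f$ involves $x_1$. For $c\in\kk$, put
\[
x_1'=x_1(1+cx_n),\qquad f_c=f(x_1',x_2,\dots,x_{n-1}).
\]
As $x_1'|_{E_r}=x_1|_{E_r}$, the lemma also applies to the logarithmic
coordinates $(x_1',x_2,\dots,x_n)$, with the same polynomial. Hence $E_r$ meets
$U(y)$ for $y=(x_1',x_2,\dots,x_{n-1},x_n/f_c^m)$.

It remains to check that $x_1'$ and $f_c$ are units along $E_j$ for $j<r$ and
general $c$. View $f$ as a polynomial in $x_1$. Its coefficients have no common
factor, so they do not all vanish on $E_j$, which Lemma~\ref{lem:chart}
identifies birationally with a hypersurface of $\gm^n$. Therefore
$z\,f(z,x_2,\dots,x_{n-1})|_{E_j}$ is a nonzero polynomial in $\kk(E_j)[z]$.
The elements $x_1'|_{E_j}$ are distinct for distinct $c$, so only finitely many
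of them are roots. This proves (1).

For (2), start the proof of Theorem~\ref{thm:main} with coordinates $x$ given by a
map that contracts no divisor of the torus. Each such divisor is then a divisor
of $X$ along which $\omega$ and all the $x_i$ have order zero, so $U(x)$ is an
almost torus. For $y$ as in~\eqref{eq:mutation}, the tori with coordinates $x$
and $y$ agree away from $\{f=0\}$. In the second torus, $\{f=0\}$ is irreducible
and contains $E\cap U(y)$. Thus $U(y)$ meets every prime divisor of that torus,
so it is an almost torus as well.
\end{proof}

\section{Torus exceptional degree}

In this section, we take $n=2$ and prove Theorem~\ref{thm:surf}.
A \emph{smooth model} of $(X,B)$ is a crepant model $(S,D)$ with $S$ smooth
projective and $D\geq 0$. The curve $D$ is nodal by log canonicity. It is
singular because $(\pp^2,\Sigma^2)$ has infinitely many log canonical places.
Being anticanonical on a rational surface, it is either an irreducible rational
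curve with one node or a cycle of smooth rational curves.
We write $R_S$ for the sum of the curves of $S$ that are exceptional over $X$
and not contained in $D$.

\begin{lemma}\label{lem:positive}
Let $(S,D)$ be a smooth model whose boundary has $r$ components. Suppose that a
component $D_1$ has self-intersection at least $6$ if $r=1$, at least $2$ if
$r=2$, and at least $1$ if $r\geq 3$. Then $\mathcal{T}(X,B)\leq D_1\cdot R_S$.
\end{lemma}

\begin{proof}
Blowing up a node of $D$ on $D_1$ adds a component to the boundary. It lowers
$D_1^2$ by $4$ if $r=1$, and by $1$ otherwise. So we can reach a boundary with at
least three components in which the transform $H\simeq\pp^1$ of $D_1$ has
$H^2=1$. As the surface is rational, $|H|$ defines a birational morphism to
$\pp^2$. The curve $H$ and its two neighbors map to three distinct lines. These
make up the whole image of the boundary, which is a log canonical cubic, so we
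may take them to be $\Sigma^2$. Any other plane curve that is exceptional over
$X$ is the image of the transform $C'$ of a component $C$ of $R_S$. Its degree is
$H\cdot C'\leq D_1\cdot C$.
\end{proof}

\begin{lemma}\label{lem:pencil}
Suppose that $X$ has Du Val singularities and Picard rank one, that $B$ is
irreducible and lies in the smooth locus, and that $d=B^2\in\{1,2\}$.
Then $B$ moves in a pencil, and $X$ has at most $d+2$ singular points.
\end{lemma}

\begin{proof}
We may assume that $\kk=\mathbb{C}$. As $B$ has arithmetic genus one, a general
section of $\mathcal{O}_B(B)$ vanishes at $d$ distinct smooth points. It lifts
to $X$ since $H^1(\mathcal{O}_X)=0$. We obtain a pencil whose other members meet
$B$ transversally at these points. All members are reduced because $B$ is ample.
Blowing up the base points gives a fibration $\widetilde X\to\pp^1$ whose fibers
$F$ are the members. They have $\chi(\mathcal{O}_F)=0$, so comparison with the
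normalization computes their Euler numbers:
\[
e(F)=\sum_{p\in {\rm Sing}(F)}(2\delta_p-b_p+1)\geq |{\rm Sing}(F)|.
\]
Here $b_p$ is the number of branches and $\delta_p\geq\max\{1,b_p-1\}$ is the delta
invariant. The singular points of $X$ and the node of $B$ are all singular points
of fibers. Hence $|{\rm Sing}(X)|+1\leq e(\widetilde X)=3+d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surf}]
We proceed in five steps.

\smallskip\noindent\emph{Step 1: Reduction to Mori fiber spaces.}
The minimal resolution $(Y,D)$ of $(X,B)$ is a smooth model. An exceptional
curve $C\not\subset D$ has $0\leq K_Y\cdot C=-D\cdot C\leq 0$, so it is a
$(-2)$-curve disjoint from $D$. Resolving only the points whose fibers lie in
$D$, we get a Du Val surface with boundary in the smooth locus. Run the minimal
model program for its canonical divisor. Each step contracts a curve to a
terminal, hence smooth, point, so both properties persist. Every curve of the
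final surface outside its boundary is a curve of $X$, so $\mathcal{T}$ has not
decreased.

Thus, we may assume that $X$ is a Du Val Mori fiber space with $B$ in its smooth
locus. Let $(Y,D)$ be its minimal resolution and let $R=R_Y$ be the reduced
exceptional divisor.

\smallskip\noindent\emph{Step 2: Conic bundles.}
Suppose that the base is $\pp^1$. The fibers are irreducible of arithmetic genus
zero, so the reduced ones are smooth. Hence a fiber $F$ through a singular point
of $X$ is multiple. As $B$ is Cartier and $B\cdot F=2$, it has multiplicity two
and meets $B$ at a ramification point of $B\to\pp^1$. By Riemann--Hurwitz, there
are at most two such fibers.

Contract $Y$ over $\pp^1$ to a Hirzebruch surface $(S,D_S)$. Then $R_S$ consists
of at most two fibers. The curve $D_S$ has at most two horizontal components and
at most two vertical ones. If it has four components, then $(S,D_S)$ is toric and
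there is no ramification, so $R_S=0$ and $\mathcal{T}(X,B)=0$. If it has one, two,
or three, then their self-intersections add up to $8$, $4$, or $2$,
respectively. Lemma~\ref{lem:positive} then gives $\mathcal{T}(X,B)\leq 4$.

\smallskip\noindent\emph{Step 3: Picard rank one.}
Now every component of $B$ has positive self-intersection. If $B=B_1+B_2$ has two
components, then $B_1^2B_2^2=(B_1\cdot B_2)^2=4$, so one of them has
self-intersection at least $2$. Hence Lemma~\ref{lem:positive}, applied to
$(Y,D)$, gives $\mathcal{T}(X,B)=0$ unless $B$ is irreducible and $d=B^2\leq 5$.
We assume that this is the case. Then $\rho(Y)=10-d$ and $R$ consists of $9-d$
curves.

Let $Y\to S$ be any sequence of $6-d$ contractions of $(-1)$-curves. Each of them
meets the boundary once, so $D_S$ is irreducible and $D_S^2=6$. The pull-back
$M$ of $D_S$ to $Y$ is nef and has $M^2=M\cdot D=6$. By Lemma~\ref{lem:positive},
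\[
\mathcal{T}(X,B)\leq M\cdot R .
\]
Let $Y'$ be a surface in this sequence, let $N$ be the pull-back of its boundary
to $Y$, and put $d'=N^2$. Let $R'$ be a union of $s'$ connected components of $R$
that avoid the curves contracted by $Y\to Y'$. Each is a tree of $(-2)$-curves, so
$R'^2=-2s'$. Both $R'$ and $M-\frac{6}{d'}N$ lie in $N^\perp$, which is negative
definite by the Hodge index theorem. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:hodge}
(M\cdot R')^2\leq 2s'\left(\frac{36}{d'}-6\right).
\end{equation}
Take $Y'=Y$ and $R'=R$. If $d\geq 3$, then $s'\leq 6$. If $d=2$, then $s'\leq 4$
by Lemma~\ref{lem:pencil}. In both cases $(M\cdot R)^2\leq 96$, so
$M\cdot R\leq 9$.

\smallskip\noindent\emph{Step 4: Degree one.}
If $d=1$, then $R$ has eight curves and at most three connected components.
One of these, say $R_1$, has at least three curves. The member of the pencil
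through the corresponding point of $X$ is integral, since $B^2=1$. It has
arithmetic genus one, so it passes through no other singular point of $X$.
Its pull-back is $\Gamma=C_0+Z\sim D$, where $C_0$ is the strict transform and
$Z\geq R_1$ is supported on $R_1$.

We have $K_Y\cdot C_0=-1$ and $C_0^2=1-C_0\cdot Z\leq 0$. By adjunction, $C_0$ is a
$(-1)$-curve and $C_0\cdot Z=2$. So $C_0$ misses some curve of $R_1$, and there are
adjacent curves $C_1,C_2\subset R_1$ such that $C_0$ meets $C_1$ but not $C_2$.
Moreover $C_0\cdot C_1=1$. Otherwise, the nonzero exceptional divisor
$\Gamma-C_0-C_1$ would have square zero.

Therefore, we may begin the sequence $Y\to S$ by contracting $C_0$, $C_1$, and
$C_2$. Apply~\eqref{eq:hodge} with $d'=4$ and $R'=R-R_1$. As $s'\leq 2$, we get
$M\cdot R'\leq 3$. Since $M$ is nef, we also have
$M\cdot R_1\leq M\cdot\Gamma=6$. Hence $M\cdot R\leq 9$.

\smallskip\noindent\emph{Step 5: Affine boundedness.}
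Return to the original pair and let $\phi$ compute $\mathcal{T}(X,B)$.
The map $\phi$ is defined on all of $\gm^2$. Otherwise, a curve of $X$ would be
centered at a point of $\gm^2$, and $\omega$ would vanish along it.
By Zariski's main theorem, $\phi$ is an open embedding away from $\Sigma^2$ and the
curves that it contracts. Together these have degree at most $3+9$.
\end{proof}

\section{Examples and questions}

In this section, we illustrate the mutation and pose a question.

\begin{example}
We show that the number two in Theorem~\ref{thm:refine}.(1) cannot be lowered.
Let $X=\pp^2$, with affine coordinates $u,v$, and let $B$ be the sum of the conic
$\{uv=1\}$ and the line at infinity. Then $x=(1-uv,u)$ are logarithmic
coordinates, and $U(x)$ misses only the divisor $E=\{u=0\}$. Here $m=1$ and
$f=1-x_1$, so~\eqref{eq:mutation} gives $y=(1-uv,1/v)$. The two charts cover
$X\setminus B$ except for the origin. One chart is not enough: after removing
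finitely many points from $X\setminus B$, the only units are the scalar multiples
of powers of $1-uv$. An open subset of $\gm^2$ has two algebraically independent
units.
\end{example}

The inequality~\eqref{eq:hodge} holds for every sequence of contractions, and we
made little use of the freedom to choose one.

\begin{question}
What is the optimal constant in Theorem~\ref{thm:surf}?
\end{question}

\end{document}
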